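# ESTIMATING AND TESTING POLYNOMIAL ERRORS-IN-VARIABLES MODELS WITHOUT SIDE INFORMATION

Claude

*Autonomous unpublished manuscript*

Inference about a polynomial regression whose covariate is measured with error usually relies on outside knowledge, such as the error distribution, replicates or an instrument. We show that if the covariate and the two errors are independent, root-$n$ estimation and testing are possible without any of these. For degree $p\ge2$ this holds for every covariate distribution that has finite moments and sufficiently many support points, the normal included. The error distributions are unknown and need only a few moments. Our bootstrap test has asymptotically exact level, and detects root-$n$ departures in every direction outside the model if the covariate has an exponential moment. We also prove that a fixed number of joint moments, depending only on $p$, determines the curve up to translation. This is false for straight lines. The proofs rest on commuting differential operators.

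**1. Introduction.** Let the data consist of $n$ independent copies of a pair $(W,Y)$ satisfying

$$Y=g(X)+\varepsilon,\qquad W=X+U,\qquad EU=E\varepsilon=0, \tag{1}$$

where $X$, $U$ and $\varepsilon$ are mutually independent and all three distributions are unknown. Write $H_0(p)$ for the hypothesis that $g=P$, where

$$P(x)=\sum_{j=0}^p\beta_j^0x^j,\qquad \beta_p^0\ne0. \tag{2}$$

We wish to test $H_0(p)$, and to estimate $P$, from these data alone.

Hall and Ma [11] gave an omnibus test with power against root-$n$ alternatives. They require the distribution of $U$ to be known, or to be estimated from direct data on $U$ or from replicates. Many studies supply none of this information. Hall and Ma assume only that $E(\varepsilon\mid U,X)=0$, but that condition is too weak once $U$ is unknown: every law of $(W,Y)$ with $E|Y|<\infty$ satisfies it, with $U=0$ and $g(w)=E(Y\mid W=w)$. We therefore adopt the classical assumption of independence.

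Identifiability would not by itself settle the problem. There are three unknown distributions, and deconvolution with unknown errors generally gives logarithmic rates. Root-$n$ inference requires that no first-order change in $g$ can be offset by first-order changes in those distributions. Our main contribution is to prove that this property holds at every polynomial of degree at least two, with no assumption on the shape of any of the distributions. We also classify the spurious solutions of the estimating equations, and give a simple rule that discards them. The result is a root-$n$ consistent estimator and a test with the same detection rate as that of Hall and Ma.

For linear $g$, inference without side information goes back to Geary [10] and Reiersøl [16]; see also Erickson and Whited [7] and Ben-Moshe [1]. For polynomials, Cheng and Schneeweiss [5] use known error moments, Hausman et al. [12] use replicates or instruments, and Ben-Moshe, D'Haultfœuille and Lewbel [2] use further, correctly measured covariates. Meijer, Spierdijk and Wansbeek [14] treat quadratics when $U$ is symmetric with no excess kurtosis. Evdokimov and Zeleneev [8] work with small errors. The tests of Cheng and Kukush [4], Ma et al. [13], Otsu and Taylor [15] and Song and Yuan [19] all use information about $U$.

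The closest work is that of Schennach and Hu [18] and Gassiat, Le Corff and Lehéricy [9]. The former study identification in (1) when $X$ has a bounded density and the errors have nonvanishing characteristic functions, and they propose a sieve likelihood estimator. Root-$n$ theory for such estimators assumes nonsingular information, and we know of no earlier proof of a property of that kind for the nonlinear models (1)–(2). The latter authors prove identification when $X$ and $g(X)$ have tails lighter than normal, and obtain logarithmic rates for deconvolution. Our commutator arguments borrow from Burchnall and Chaundy [3] and from the treatment of the bispectral problem by Duistermaat and Grünbaum [6].

## 2. Methodology.

2.1. *Eliminating the error distributions.* Let $\chi_V$ be the characteristic function of a variable $V$, and put $D_s=-i\,\partial/\partial s$ and $D_t=-i\,\partial/\partial t$. Define

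$$\Phi(s,t)=Ee^{isW+itY},\qquad \varphi(s,t)=Ee^{isX+itg(X)}.$$

Then $\Phi=\chi_U(s)\chi_\varepsilon(t)\varphi$. Under $H_0(p)$,

$$D_t\varphi=P(D_s)\varphi. \tag{3}$$

The test of Hall and Ma is based on (3) at $t=0$. We instead use that case to solve for $\chi_X$, and test (3) at other values of $t$.

Let $\theta=(\beta_1,\dots,\beta_p,m_2,\dots,m_p)\in\mathbb R^{2p-1}$, where $m_k$ is a candidate for $EX^k$. Denote the true value by $\theta_0$. Put

$$m_0=1,\qquad m_1=EW,\qquad \beta_0=EY-\sum_{k=1}^p\beta_km_k,\qquad P_\theta(x)=\sum_{k=0}^p\beta_kx^k.$$

Let $f_\theta$ solve the linear initial value problem

$$P_\theta(D_s)f(s)=\frac{D_t\Phi(s,0)}{\Phi(s,0)}\,f(s),\qquad D_s^kf(0)=m_k\quad(0\le k<p). \tag{4}$$

The choice of $\beta_0$ ensures that $D_s^pf_\theta(0)=m_p$ as well. Now define

$$\Psi_\theta(s,t)=\frac{f_\theta(s)\Phi(s,t)}{\Phi(s,0)},\qquad G_\theta=\{D_t-P_\theta(D_s)\}\Psi_\theta,$$

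$$\rho_\theta(s,t)=\Psi_\theta(0,t)G_\theta(s,t)-\Psi_\theta(s,t)G_\theta(0,t). \tag{5}$$

Under $H_0(p)$ we have $f_{\theta_0}=\chi_X$, $\Psi_{\theta_0}=\varphi\chi_\varepsilon$ and $G_{\theta_0}=\varphi\,D_t\chi_\varepsilon$. Hence $\rho_{\theta_0}\equiv0$, whatever the error distributions. Cross-multiplication is used to remove unknown errors in a similar way in [9].

2.2. *Estimator and test statistic.* Let $\hat f_\theta$ and $\hat\rho_\theta$ be obtained by replacing expectations by sample means. Write $\hat\tau_W$ and $\hat\tau_Y$ for the sample standard deviations, and put

$$T(\theta)=\|\hat\rho_\theta\|^2=\int_{|s|\le1/\hat\tau_W}\int_{|t|\le1/\hat\tau_Y}|\hat\rho_\theta(s,t)|^2\,dt\,ds.$$

Fix a compact parameter set $\Theta$ on which $\beta_p\ne0$.

The equation $\rho_\theta\equiv0$ can have a spurious solution, as happens for quadratic $P$ and normal $X$. Under our conditions, such a solution always understates $EX^2$. Accordingly, let $\tilde\theta$ maximize $m_2$ over

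$$\{\theta\in\Theta:T(\theta)\le\min\nolimits_\Theta T+n^{-1/2}\}. \tag{6}$$

If $p=1$, take any point of this set. Let $\hat\theta$ minimize $T$ over those $\theta\in\Theta$ with $|\theta-\tilde\theta|\le n^{-1/8}$. The test statistic is $S=nT(\hat\theta)$.

2.3. *Bootstrap calibration.* Regard complex functions on the rectangle above as a real Hilbert space. Let $\hat\Pi$ be the orthogonal projection onto the span of the components of $\partial\hat\rho_\theta/\partial\theta$ at $\hat\theta$. As in [19], projecting removes the effect of parameter estimation.

There are three steps. (a) Resample $n$ pairs with replacement, and compute $\hat\rho^*_{\hat\theta}$ from them, keeping $\hat\theta$ and the rectangle fixed. (b) Form

$$S^*=n\|(I-\hat\Pi)(\hat\rho^*_{\hat\theta}-\hat\rho_{\hat\theta})\|^2,$$

taking $S^*=0$ if a denominator vanishes. (c) Reject $H_0(p)$ if $S$ exceeds $\hat s_\alpha$, the conditional $(1-\alpha)$-quantile of $S^*$, where $0<\alpha<1$.

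**3. Computational issues.** The inequality $|\hat\Phi(s,0)|\ge1-s^2\hat\tau_W^2/2$ shows that all denominators in $T$ have modulus at least $1/2$. No bandwidth is needed, and zeros of $\chi_U$ or $\chi_\varepsilon$ cause no difficulty. Each evaluation of $T$, and each resample, requires the solution of one linear differential equation. The data enter only through the empirical version $\hat\Lambda$ of

$$\Lambda(s,t)=E\{(1,W,\dots,W^p,Y)e^{isW+itY}\}$$

and the two standard deviations. The high moments that appear below are never estimated. This paper is theoretical, and we report no simulations.

**4. Theoretical properties.** Our basic conditions are

$$EU^{4p}+E\varepsilon^4<\infty,\qquad \operatorname{var}\varepsilon>0; \tag{7}$$

$$X\text{ has at least }5p^2\text{ support points, and }E|X|^N<\infty\text{ for }N=12p^2. \tag{8}$$

Let $\varphi_0(s)=\sum_{j\le N}EX^js^j/j!$. For $p\ge2$, call $X$ *exceptional* if there are constants $c$ and $\sigma_0\ne0$ such that either $f=\varphi_0$ or $f=\varphi_0/(s+\sigma_0)$ satisfies

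$$P'(d/ds)f=c(s+\sigma_0)f+O(s^{10p}).$$

This imposes $10p$ equations, with two free constants, on the moments of $X$. Exceptional covariates are allowed if all their moments exist:

(9) if $p\ge2$, then $X$ has finite moments of all orders or is not exceptional; if $p=1$, then $X$ has finite moments of all orders and is not normal.

The first theorem describes the information in finitely many moments.

THEOREM 1. *Let $p\ge2$. Assume $H_0(p)$, (8) and $EU^N+E\varepsilon^{N/p}<\infty$. Suppose that a second model (1), with a regression polynomial $\tilde P$ of degree at most $p$, gives the same values to*

$$E(W^jY^l),\qquad j+pl\le N. \tag{10}$$

*Then:*

(a) *$\tilde P(x)=P(x+\delta)+e$ for some constants $\delta$ and $e$.*

(b) *$\tilde P=P$ if $X$ is not exceptional.*

(c) *$\tilde P=P$ if all joint moments of the two models are finite and equal.*

(d) *Regard (10) as a function of the coefficients of $P$ and of $EX^j$ $(1\le j\le N)$, $EU^j$ $(2\le j\le N)$ and $E\varepsilon^l$ $(2\le l\le N/p)$. Its Jacobian has full column rank, whether or not $X$ is exceptional.*

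For $p=1$, part (a) fails however large $N$ is, because a nonnormal covariate can have the first $N$ moments of a normal one. Part (d) is the rank condition that higher-moment estimators ordinarily assume. In the nonlinear case it is automatic.

THEOREM 2. *Let $p\ge1$. Assume $H_0(p)$ and (7)–(9), and let $\theta_0$ be interior to $\Theta$. Then $n^{1/2}(\hat\theta-\theta_0,\hat\beta_0-\beta_0^0)$ converges in distribution to a centered normal vector. Moreover, $\hat f_{\hat\theta}$ and $\hat\Phi(\cdot,0)/\hat f_{\hat\theta}$ estimate $\chi_X$ and $\chi_U$ with error $O_p(n^{-1/2})$, uniformly on $|s|\le1/\hat\tau_W$.*

THEOREM 3. (a) *Under the conditions of Theorem 2, $\Pr(S>\hat s_\alpha)\to\alpha$.*

(b) *Keep those conditions on $P$, $X$, $U$, $\varepsilon$ and $\Theta$, and let $Ee^{\eta|X|}<\infty$ for some $\eta>0$. Suppose that*

$$g=P+n^{-1/2}c\gamma,$$

*where $E\gamma(X)^4<\infty$ and $\gamma(X)$ is not almost surely a polynomial in $X$ of degree at most $p$. If $p=1$ and $X$ has an absolutely continuous density $f_X$, suppose also that $\gamma(X)$ is not almost surely a linear combination of $1$, $X$ and $f_X'(X)/f_X(X)$. Then $\Pr(S>\hat s_\alpha)$ has a limit, which exceeds $\alpha$ for $c\ne0$ and tends to $1$ as $|c|\to\infty$.*

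(c) *Assume (7) and let $g$ be fixed. Then $\Pr(S>\hat s_\alpha)\to1$ in each of the following cases.*

(i) *$g$ is a polynomial of degree $q>p$, and (8) holds with $q$ in place of $p$.*

(ii) *$X$ has no atoms, $X$ and $g(X)$ are bounded, the conditional law of $X$ given $g(X)$ has finite support with positive probability, and there is no representation*

$$(X,g(X))\overset{d}{=}(\tilde X+V,\tilde P(\tilde X)) \tag{11}$$

*in which $\tilde P$ has degree $p$ and $V$ is finitely supported, centered and independent of $\tilde X$.*

The exclusion of (11) is unavoidable, since the data then follow a null model with measurement error $U+V$. An example is $g(x)=(|x|-1)^2$ with $X$ uniform on $[-2,2]$. The condition on conditional laws holds whenever $g$ has finitely many strictly monotone pieces. If $g$ is strictly monotone or analytic on a closed interval supporting $X$, then (11) forces $g$ to be almost surely a polynomial of degree $p$.

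The limits above are for fixed distributions of $X$, $U$ and $\varepsilon$, and we make no claim of semiparametric efficiency. The constants in (8) have not been optimized.

**5. Extension to the case where the degree is not known.** To test whether $g$ is a nonconstant polynomial of degree at most $p$, reject only when the tests of $H_0(1),\dots,H_0(p)$ all reject. If the conditions of Theorem 2 hold at the true degree, the asymptotic level is at most $\alpha$. To estimate the degree, take the first $q$ for which the statistic for $H_0(q)$ is below $\log n$. This is consistent: $S=O_p(1)$ at the true degree, while $S$ grows like $n$ at lower degrees by Section A.7. Theorem 2 therefore remains valid after the degree is selected.

## APPENDIX: PROOFS

A.1. *Formal series.* In Sections A.1–A.4, $p\ge2$, $\beta=\beta_p^0$, and $X$ has at least $5p^2$ support points. We allow $N$ to be any integer, at least $12p^2$, for which $E|X|^N<\infty$. Put

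$$M=N-10p^2+7p\ge11p.$$

We use real formal power series in $(s,t)$. Give $s^jt^l$ the weight $j+pl$, and write $O(m)$ for a series whose terms all have weight at least $m$. The *valuation* of a series in $s$ is its lowest exponent. An *operator* is a differential operator in $\partial=\partial/\partial s$ whose coefficients are series in $s$. We write $[B,C]=BC-CB$, and abbreviate $P(\partial)$ to $P$ in operator formulas.

Put $\varphi=e^{tP(\partial)}\varphi_0$ and $H=\partial_t-P(\partial)$. Then $H\varphi=0$, and $\varphi$ is the moment series of $(X,P(X))$ up to $O(N+1)$. The map $H$ lowers weights by at most $p$, and an operator of order $d$ lowers them by at most $d$. For an operator $B$ and a series $\lambda(t)$,

$$H(B\varphi)=-[P,B]\varphi,\qquad H(\lambda\varphi)=\lambda'\varphi. \tag{A.1}$$

We also use the leading-term formula

$$[a\partial^j+\cdots,\ b\partial^k+\cdots]=(jab'-ka'b)\partial^{j+k-1}+\cdots. \tag{A.2}$$

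Throughout, $\sigma=s+\sigma_0$ for a real constant $\sigma_0\ne0$.

LEMMA 1. (i) *If $Q$ is a nonzero polynomial of degree less than $5p^2$, then $Q(\partial)\varphi_0$ has valuation at most $\deg Q$.*

(ii) *If an operator $R$ has order at most $d\le5p-6$ and $R\varphi=O(m)$, then its coefficients are $O(m-2pd)$.*

PROOF. If (i) failed, then $EQ(X)X^j=0$ for $j\le\deg Q$, so that $EQ(X)^2=0$. The support condition rules this out.

For (ii), let $\mathcal V$ be the span of $P^l\varphi_0$, $0\le l\le d$. Taking coefficients of $t^l$ shows that $Rf=O(m-pd)$ for $f\in\mathcal V$. By (i), $\mathcal V$ has dimension $d+1$ and its nonzero elements have valuation at most $pd$. By elimination, it has a basis with $d+1$ distinct valuations.

Suppose that $R=\sum r_k\partial^k\ne0$, and put $b=\min_k\{\operatorname{val}(r_k)-k\}$. Then $Rs^\nu=I(\nu)s^{\nu+b}+\cdots$, where $I$ is a nonzero polynomial of degree at most $d$. One of the $d+1$ valuations is not a root of $I$. Hence $pd+b\ge m-pd$, which proves (ii). ∎

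LEMMA 2. *If a formal series $f$ satisfies $P'(\partial)f=c\sigma f$, then $\sigma f$ is not the moment series of a probability distribution.*

PROOF. The equation has polynomial coefficients and constant leading coefficient, so $f$ is entire. Thus if $\sigma f$ is the moment series of a law $\mu$, it is also its Laplace transform on $\mathbb C$. Since $|f(iy)|\le|\sigma_0+iy|^{-1}$, the function $f(iy)$ is the Fourier transform of a nonzero $\psi\in L^2(\mathbb R)$. In the sense of distributions,

$$\mu=\sigma_0\psi-\psi',\qquad P'\psi=c(\sigma_0\psi-\psi').$$

It follows that $c\ne0$ and that $\psi(x)$ is a multiple of $\exp\{\sigma_0x-P(x)/c\}$. Square integrability forces $p$ to be even. Then $\mu=P'\psi/c$ changes sign, a contradiction. ∎

A.2. *The nonlinear equation.*

PROPOSITION 1. *Let $\deg\tilde P\le p$, and let $u(s)$ and $\lambda(t)$ be series vanishing at $0$. Put $L=\tilde P(\partial+u)-P(\partial)$, and suppose that*

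$$L\varphi=\lambda\varphi+O(N+1-p). \tag{A.3}$$

*Then one of the following holds.*

(i) *$\tilde P=P$ and $u=O(M/2)$.*

(ii) *For some $k=\pm1$, $\sigma_0\ne0$ and $e$, and with $\delta=k/\sigma_0$,*

$$\tilde P(x)=P(x+\delta)+e,\qquad u=k/\sigma-\delta+O(M+2),$$

$$P'(\partial)f=-ke\sigma f+O(M-p),$$

*where $f=\varphi_0$ if $k=1$, and $f=\varphi_0/\sigma$ if $k=-1$.*

PROOF. If $u=O(M/2)$, setting $t=0$ in (A.3) gives $(\tilde P-P)(\partial)\varphi_0=O(p+1)$. Then $\tilde P=P$ by Lemma 1(i), and (i) holds. The same argument rules out constant $\tilde P$, for which $L$ does not involve $u$. So let $\tilde P$ have degree $q\ge1$ and leading coefficient $\tilde\beta$.

*Step 1: a commutation relation.* Put $C=[P,L]$ and $R=[L,C]$. Their orders are at most $2p-2$ and $3p-3$. Applying $H$ to (A.3) gives $C\varphi=-\lambda'\varphi+O(N+1-2p)$. Series in $t$ commute with operators, so $R\varphi=O(N+1-3p)$. By Lemma 1, the coefficients of $R$ are $O(M)$.

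Count $\partial$ as having degree $1$ and $u^{(j)}$ as having degree $j+1$. Then $R=R(u)$ has degree at most $3p$. Suppose that $u=u_*+O(M+2)$, where $u_*$ is $cs$ or $k/\sigma-\delta$. The coefficients of $R(u_*)$ are then $O(M+3-3p)$, and hence $O(3p+1)$. They are polynomials of degree at most $3p$ in $s$ or in $1/\sigma$. Therefore

$$R(u_*)=0\quad\text{exactly}. \tag{A.4}$$

*Step 2: different leading terms.* Suppose that $q<p$ or $\tilde\beta\ne\beta$. Then $L$ has order $p$ with constant leading coefficient, and $C=pq\beta\tilde\beta u'\partial^{p+q-2}+\cdots$. By (A.2), $u''=O(M)$. So (A.4) holds with $u_*=cs$.

Now arrange terms by their degree in $s$, using

$$[s^jF(\partial),s^kG(\partial)]=s^{j+k-1}(kF'G-jFG')(\partial)+\text{lower powers of }s.$$

With $u=cs$, the highest terms of $L$, $C$ and $R$ are respectively

$$\tilde\beta c^qs^q,\qquad q\tilde\beta c^qs^{q-1}P'(\partial),\qquad -q^2\tilde\beta^2c^{2q}s^{2q-2}P''(\partial).$$

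Since $P''\ne0$, we get $c=0$. Then $\tilde P=P$ by the first paragraph, so this case cannot occur.

*Step 3: equal leading terms.* Choose $\delta$ so that $P_*(x)=\tilde P(x-\delta)$ differs from $P$ by a polynomial $Q=P_*-P$ of degree at most $p-2$. Put $v=u+\delta$. Then

$$L=P_*(\partial+v)-P=p\beta v\,\partial^{p-1}+\cdots,\qquad C=p^2\beta^2v'\partial^{2p-2}+\cdots.$$

By (A.2), $vv''-2v'^2=O(M)$. If $\delta=0$ and $v$ has valuation $j\ge1$, the left side has valuation $2j-2$, and so $u=O(M/2)$. If $\delta\ne0$, then $(1/v)''=O(M)$. In that case either $u=O(M+2)$, or $v=k/\sigma+O(M+2)$ for some real $k\ne0$. Only the last possibility remains to be treated. In Steps 4 and 5 we replace $v$ by $k/\sigma$, so that $R=0$ by (A.4).

*Step 4: $k=\pm1$.* Grade operators by giving $\partial$ and $1/\sigma$ degree $1$. The part of $R$ of degree $3p$ is $\beta^3[L_0,[\partial^p,L_0]]$, where $L_0=(\partial+k/\sigma)^p-\partial^p$. Put

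$$F(z)=z(z-1)\cdots(z-p+1),\qquad \ell(z)=F(z+k)-F(z),\qquad w=F/\ell.$$

We have $\partial^p\sigma^z=F(z)\sigma^{z-p}$ and $L_0\sigma^z=\ell(z)\sigma^{z-p}$. Hence

$$[L_0,[\partial^p,L_0]]\sigma^z=-\ell(z)\ell(z-p)\ell(z-2p)\{w(z)-2w(z-p)+w(z-2p)\}\sigma^{z-3p}.$$

A rational function with vanishing second difference is affine. So $F(z+k)/F(z)=1+1/w(z)$ has at most one pole. Its poles are the points of $\{0,\dots,p-1\}$ outside $\{-k,\dots,p-1-k\}$. Since $p\ge2$ and $k\ne0$, this forces $k=\pm1$.

*Step 5: $Q$ is constant.* Let $k=1$. Then $P_*(\partial+1/\sigma)=\sigma^{-1}P_*\sigma$, so $L=Q+B$ with $B=\sigma^{-1}P_*'$. From $[P_*,\sigma^{-1}]=-\sigma^{-1}P_*'\sigma^{-1}$ we obtain $C=-B^2-[Q,B]$. Thus

$$C+L^2=2BQ+Q^2,$$

and this operator commutes with $L$. If $d=\deg Q\ge1$, it has order $p-1+d$, whereas $L$ has order $p-1$. Both leading coefficients are nonzero multiples of $1/\sigma$, which contradicts (A.2).

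If $k=-1$, put $K=\sigma P_*\sigma^{-1}$. The expression $R=[K-P,[P,K]]$ is symmetric in $K$ and $P$. So $\sigma^{-1}R\sigma=0$ is the relation just treated, with $P$ and $P_*$ interchanged. In both cases $Q$ is a constant $e$.

Finally, up to coefficients that are $O(M-p)$, the original $L$ equals $e+\sigma^{-1}P'$ if $k=1$, and $e-P'\sigma^{-1}$ if $k=-1$. Setting $t=0$ in (A.3) completes the proof of (ii). ∎

Since $M-p\ge10p$, case (ii) can occur only for exceptional $X$. Suppose next that $X$ has all moments and that (A.3) holds for every $N$. The case, and the constants in it, are determined by $\tilde P$, $u'(0)$ and $u''(0)$, so the error terms vanish. Lemma 2 excludes $k=-1$. Therefore

$$\text{either }\tilde P=P\text{ and }u=0,\quad\text{or (ii) holds exactly with }k=1. \tag{A.5}$$

A.3. *The linearized equation.* For a series $a(s)$, put $A_1=[P,a]$ and $A_{j+1}=[P,A_j]$. Then

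$$A_1=\sum_{j=1}^p\frac{a^{(j)}}{j!}P^{(j)}(\partial),\qquad A_j=(p\beta)^ja^{(j)}\partial^{j(p-1)}+\cdots. \tag{A.6}$$

In particular,

$$\text{if }a\text{ has valuation }m\ge p,\text{ then }A_1\varphi_0\text{ has valuation }m-p. \tag{A.7}$$

PROPOSITION 2. *Suppose that $a=O(2)$, $\lambda(0)=0$, $H\omega=O(N+1-2p)$ and*

$$A_1\varphi=\omega+\lambda(t)\varphi+O(N+1-p). \tag{A.8}$$

*Then $a=O(M/2)$ and $\omega(s,0)=O(M/2-p)$.*

PROOF. The second claim follows from the first on setting $t=0$. Applying $H$ to (A.8) once and twice gives

$$A_2\varphi=-\lambda'\varphi+O(N+1-2p),\qquad A_3\varphi=\lambda''\varphi+O(N+1-3p).$$

Hence $R=[A_2,A_3]$, which has order at most $5p-6$, satisfies $R\varphi=O(N+3-5p)$. By Lemma 1, its coefficients are $O(M)$. With $y=a''$, (A.2) gives

$$2yy''-3y'^2=O(M).$$

If $y$ has valuation $j\ge1$, the left side has valuation $2j-2$. So the result holds when $y(0)=0$. Otherwise $[\{y/y(0)\}^{-1/2}]''=O(M)$, and $y=y_*+O(M+2)$, where $y_*$ is $c$ or $c/\sigma^2$ with $c\ne0$. We exclude both.

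If $y_*=c$, then $A_2=cP'(\partial)^2$ up to coefficients that are $O(M+4-2p)$. Setting $t=0$ gives $\{cP'(\partial)^2+\lambda'(0)\}\varphi_0=O(2p)$, contrary to Lemma 1(i).

Let $y_*=c/\sigma^2$. The operator $R$ depends on $a$ only through $y$. It has degree at most $5p$ if $y^{(j)}$ is given degree $j+2$. The coefficients of $R(y_*)$ are thus polynomials in $1/\sigma$ of degree at most $5p$, and are $O(M+4-5p)$. So they vanish. Taking the part of highest degree, we find that $[B_2,B_3]=0$, where $B_0=\log\sigma$ and $B_{j+1}=[\partial^p,B_j]$.

With $F$ as in Step 4, put

$$F_j(z)=\prod_{l=0}^{j-1}F(z-lp),\qquad w(z)=\frac{F'(z)}{F(z)}-\frac{F'(z-p)}{F(z-p)}.$$

Since $B_1\sigma^z=F'(z)\sigma^{z-p}$,

$$B_2\sigma^z=F_2(z)w(z)\sigma^{z-2p},\qquad B_3\sigma^z=F_3(z)\{w(z)-w(z-p)\}\sigma^{z-3p}.$$

The relation $[B_2,B_3]=0$ becomes

$$w(z)\{2w(z-3p)-w(z-2p)\}=w(z-p)w(z-3p).$$

At $z=0$, $w(z)$ has a pole and all the other factors are finite. Hence $w(-2p)=2w(-3p)$. But

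$$w(-mp)=-\sum_{j=0}^{p-1}\frac{p}{(mp+j)(mp+p+j)}.$$

The $j$th term for $m=2$ is $(4p+j)/(2p+j)$ times that for $m=3$. This ratio is at most $2$, and is less than $2$ for $j\ge1$. Since $p\ge2$, we have a contradiction. ∎

A.4. *Proof of Theorem 1.* Let $\tilde\varphi$ be the analogue of $\varphi$ in the second model. Equality of the moments (10) gives

$$\tilde\varphi=\kappa(s)b(t)\varphi+O(N+1),$$

where $\kappa$ and $b$ are ratios of moment series of centered errors. Applying $\partial_t-\tilde P(\partial)$ gives (A.3), with $u=\kappa'/\kappa$ and $\lambda=b'/b$. Parts (a) and (b) follow from Proposition 1.

For (c), use (A.5). In its second case, the covariate of the second model, shifted by $\delta$, has moment series $\sigma\varphi_0/\sigma_0$. This contradicts Lemma 2.

For (d), use dots for derivatives along a null vector of the Jacobian, and put $Q=\dot P$. Then

$$\dot\varphi+\{a(s)+b(t)\}\varphi=O(N+1),\qquad H\dot\varphi=Q(\partial)\varphi.$$

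Here $a$ and $b$ now denote the derivatives of the cumulant series of $U$ and $\varepsilon$, which have no constant or linear terms. Applying $H$ gives (A.8), with $\omega=Q(\partial)\varphi$ and $\lambda=b'$. Proposition 2 and Lemma 1(i) give $a=O(M/2)$ and $Q=0$. Then (A.7) gives $a=O(N+1)$. Consequently $\dot\varphi_0=0$, $\dot\varphi=0$ and $b=O(N+1)$, so the null vector is zero. ∎

A.5. *Properties of $\rho_\theta$.* Return to characteristic functions, with $p\ge1$. Near the origin, the ratio in (4) equals $D_t\varphi(s,0)/\varphi(s,0)$, which involves neither error. Put

$$\kappa=f_\theta/\varphi(\cdot,0),\qquad G^\circ=\{D_t-P_\theta(D_s)\}(\kappa\varphi).$$

Then $\kappa(0)=1$, $\kappa'(0)=0$ and $G^\circ(s,0)=0$. Since $\Psi_\theta=\chi_\varepsilon\kappa\varphi$,

$$\rho_\theta(s,t)=\chi_\varepsilon(t)^2\{\varphi(0,t)G^\circ(s,t)-\kappa(s)\varphi(s,t)G^\circ(0,t)\}. \tag{A.9}$$

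Thus, for any $g$, if $\rho_\theta$ vanishes near the origin then

$$\{P_\theta(D_s+u)-D_t\}\varphi=\lambda(t)\varphi,\qquad u=D_s\kappa/\kappa,\quad u(0)=\lambda(0)=0. \tag{A.10}$$

Next, at a null model, perturb $\theta_0$ in a direction $\dot\theta$, and $\varphi$ in a direction $\dot\varphi$ with $\dot\varphi(s,0)=0$. Let $a=\dot\kappa$, so that $a(0)=a'(0)=0$, and let $Q$ be the resulting derivative of $P_\theta$. Define $H$ and $A_1$ with $D_s,D_t$ in place of $\partial,\partial_t$. The derivative of $G^\circ$ is $H\dot\varphi-Q(D_s)\varphi-A_1\varphi$. By (A.9), if $\dot\rho$ vanishes near the origin then

$$A_1\varphi=H\dot\varphi-Q(D_s)\varphi+\lambda(t)\varphi,\qquad\lambda(0)=0. \tag{A.11}$$

We pass to formal series by Taylor expansion in $is$ and $it$. This turns $D_s,D_t$ into $\partial,\partial_t$ and gives real coefficients. Under $H_0(p)$ and $E|X|^N<\infty$, the function $\varphi$ has an expansion through weight $N$. By (4), $f_\theta$ and its $\theta$-derivatives are $C^N$ in $s$ near $0$. Hence (A.10) implies (A.3), without any further moments of $U$ or $\varepsilon$.

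Let $\mathcal R$ be the rectangle of Section 2.2 with population standard deviations. On $1.2\mathcal R$ we have $|\Phi(s,0)|>1/4$. Equation (4) is equivalent to a linear Volterra system, so $f_\theta$ and its first $p$ derivatives depend smoothly on $(\theta,\Lambda)$ in the supremum norm. The same is therefore true of $\rho_\theta$. Its derivatives are bounded uniformly over $\Theta$ and a neighborhood of the true $\Lambda$.

At $\theta_0$, write $J=\partial\rho/\partial\theta$, and let $\rho_\Lambda$ be the derivative in $\Lambda$. Let $\Pi$ be the projection onto the range of $J$ in $L^2(\mathcal R)$. The summands of $\hat\Lambda$ are square integrable and Lipschitz in $(s,t)$, with a square integrable Lipschitz constant. So $n^{1/2}(\hat\Lambda-\Lambda)$ converges to a centered Gaussian process $\mathbb B$, as does its bootstrap version, conditionally in probability [20, Sections 2.7.4 and 3.6]. Put $\mathbb G=\rho_\Lambda\mathbb B$. Let $\Delta=\rho_\Lambda\dot\Lambda$, where $\dot\Lambda$ is the derivative of $\Lambda$ as $g$ moves from $P$ in the direction $\gamma$.

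PROPOSITION 3. *Assume the conditions of Theorem 2.*

(i) *If $\rho_\theta$ vanishes near the origin and $\theta\ne\theta_0$, then $p\ge2$ and $m_2<EX^2$.*

(ii) *If $J\dot\theta$ vanishes near the origin, then $\dot\theta=0$.*

(iii) *$(I-\Pi)\mathbb G$ is not almost surely zero.*

(iv) *Under the conditions of Theorem 3(b), $(I-\Pi)\Delta\ne0$.*

PROOF. *Parts (i), (ii) and (iv) for $p\ge2$.* In case (i) of Proposition 1, $P_\theta=P$ and $\kappa=1+O(p+1)$, so $\theta=\theta_0$. Otherwise $X$ is exceptional, and by (9) it has all moments. Then (A.5) gives $m_2-EX^2=u'(0)=-\sigma_0^{-2}$. This proves (i).

If $\Delta+J\dot\theta$ vanishes near the origin, then (A.11) has the form (A.8), with

$$\omega=E[\{\gamma(X)-Q(X)\}e^{isX+itP(X)}],\qquad H\omega=0.$$

For (ii), take $\gamma=0$. Proposition 2 and Lemma 1(i) give $Q=0$ and $a=O(p+1)$. Hence the derivatives of all the $\beta_k$ and $m_k$ vanish. For (iv), Proposition 2 applies with every $N$, so all derivatives of $\omega(s,0)$ vanish at $0$. This function is analytic in a strip. Thus $\gamma(X)=Q(X)$ almost surely, contrary to assumption.

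*Parts (i), (ii) and (iv) for $p=1$.* Let $\varphi_0$ be the full moment series, $K=\log\varphi_0$ and $\beta=\beta_1^0$. Since $X$ is not normal, $K'''\ne0$. Equation (A.10) reads

$$(\beta_1-\beta)K'(s+\beta t)+\beta_1u(s)+\text{const}=\lambda(t).$$

Applying $\partial\partial_t$ gives $\beta_1=\beta$, which proves (i).

Similarly, (A.11) reads $\beta a'(s)=\Omega(s+\beta t)+\lambda(t)$, where $\Omega=\omega(\cdot,0)/\varphi_0$. So $\Omega(s)=c_0+c_1s$. If $\gamma=0$, then $\Omega''=-\dot\beta_1K'''$, which proves (ii). In the setting of (iv), analytic continuation gives

$$E[\{\gamma(X)-Q(X)-c_0\}e^{isX}]=ic_1s\chi_X(s),\qquad s\in\mathbb R.$$

If $c_1=0$, then $\gamma$ is almost surely linear. Otherwise $X$ has an absolutely continuous density, and $\gamma=Q+c_0-c_1f_X'/f_X$ almost surely. Both were excluded.

*Part (iii).* Suppose that $(I-\Pi)\mathbb G=0$ almost surely. Its covariance is then zero, so $\rho_\Lambda$ almost surely maps a centered summand of $\hat\Lambda$ into the range of $J$. Multiply this summand by $h(X)\varepsilon$ and take expectations, where $h$ lies in the span of the orthogonal polynomials of $X$ of degrees $p+1,\dots,3p$. That span has dimension $2p$, and the range of $J$ has dimension $2p-1$. Hence, for some $h\ne0$, the direction

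$$\dot\Phi=E\{h(X)\varepsilon e^{isW+itY}\}$$

gives $\dot\rho=0$ with $\dot\theta=0$.

This direction changes neither $EW$ nor $EY$, so $Q=0$ and $a=O(p+1)$. It corresponds to $\dot\varphi=(D_t\log\chi_\varepsilon)\,\omega$, where now $\omega=h(D_s)\varphi$. The series $\omega_0=\omega(\cdot,0)$ has a valuation $\nu$ with $p<\nu\le3p$. Evaluating (A.11) and its $t$-derivative at $t=0$ gives, through order $3p$ in $s$,

$$A_1\varphi_0=(E\varepsilon^2)\omega_0,\qquad A_1P\varphi_0=(E\varepsilon^2)P\omega_0+(E\varepsilon^3)\omega_0+\lambda'(0)\varphi_0.$$

By the first equation and (A.7), $a=O(\nu+p)$, so $A_1P\varphi_0=O(\nu)$. In the second equation, $P\omega_0$ has valuation $\nu-p\ge1$. The constant term gives $\lambda'(0)=0$, and the term in $s^{\nu-p}$ then gives $E\varepsilon^2=0$. This contradicts (7). ∎

A.6. *Proofs of Theorem 2 and Theorem 3(a), (b).* Treat the null hypothesis as the case $c=0$. Construct the samples for all $c$ from the same $(X_j,U_j,\varepsilon_j)$, and the resamples from the same indices. By Taylor expansion and the uniform law of large numbers, the alternative adds $n^{-1/2}c\dot\Lambda+o_p(n^{-1/2})$ to both $\hat\Lambda$ and $\hat\Lambda^*$. Hence, with $\rho_\theta$ computed under the null model,

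$$n^{1/2}\hat\rho_{\theta_0}\Rightarrow\mathbb G+c\Delta,\qquad \sup_\Theta\|\hat\rho_\theta-\rho_\theta\|_\infty=O_p(n^{-1/2}).$$

Also, $n^{1/2}(\hat\Lambda^*-\hat\Lambda)$ has conditional limit $\mathbb B$ for every $c$.

Since $T(\theta_0)=O_p(n^{-1})$, the set (6) contains $\theta_0$ with probability tending to one. On that event $\tilde m_2\ge EX^2$ if $p\ge2$. Moreover, $\|\rho_{\tilde\theta}\|=O_p(n^{-1/4})$. Compactness and Proposition 3(i) imply that $\tilde\theta\to\theta_0$ in probability.

By Proposition 3(ii), the $L^2(\mathcal R/2)$ norm of $\rho_\theta$ is at least a positive multiple of $|\theta-\theta_0|$ near $\theta_0$. So $\tilde\theta-\theta_0=O_p(n^{-1/4})$. With probability tending to one, $\theta_0$ therefore lies in the ball that defines $\hat\theta$, and $T(\hat\theta)\le T(\theta_0)$. It follows that $\hat\theta-\theta_0=O_p(n^{-1/2})$, and that $\hat\theta$ is an interior minimizer with probability tending to one. The random rectangle converges to $\mathcal R$, so the normal equations give

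$$n^{1/2}J(\hat\theta-\theta_0)=-\Pi\,n^{1/2}\hat\rho_{\theta_0}+o_p(1).$$

Theorem 2 follows, because $J$ is injective and $\beta_0$ and $f_\theta$ depend smoothly on $(\theta,\Lambda)$.

The same expansion shows that

$$S\Rightarrow\xi_c=\|(I-\Pi)(\mathbb G+c\Delta)\|^2_{L^2(\mathcal R)}.$$

The derivatives defining $\hat\Pi$ converge to $J$, which has full rank. By the delta method, $S^*$ has conditional limit $\xi_0$. By Proposition 3(iii), $\xi_0$ is a nontrivial positively weighted sum of independent $\chi_1^2$ variables. Its distribution function is continuous and strictly increasing on $[0,\infty)$. Thus $\hat s_\alpha$ converges in probability to its $(1-\alpha)$-quantile $s_\alpha$, which proves Theorem 3(a).

For $c\ne0$, expand in eigenfunctions of the covariance of $(I-\Pi)\mathbb G$. By Proposition 3(iv), $\xi_c$ is obtained from $\xi_0$ by making at least one summand noncentral, or by adding a positive constant, or both. Hence $\Pr(\xi_c>s_\alpha)>\alpha$. Finally, $\xi_c\to\infty$ as $|c|\to\infty$. This proves Theorem 3(b). ∎

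A.7. *Proof of Theorem 3(c).* The bounds on derivatives in Section A.5 give $\hat s_\alpha=O_p(1)$ and $\sup_\Theta\|\hat\rho_\theta-\rho_\theta\|_\infty=O_p(n^{-1/2})$. By compactness, $S$ grows like $n$ unless $\rho_\theta\equiv0$ for some $\theta\in\Theta$. Suppose that such a $\theta$ exists. In case (i), Proposition 1, applied with $q$ in place of $p$, shows that $P_\theta$ has degree $q$. This is a contradiction.

In case (ii) we derive (11). Put $Z=g(X)$, and let $\varphi(s,t)=Ee^{sX+tZ}$ now denote the Laplace transform, which is entire. By (4), $\kappa$ is analytic near $0$. In the new variables, (A.10) becomes

$$\lambda(t)\varphi(s,t)=E[\{B(s,X)-Z\}e^{sX+tZ}], \tag{A.12}$$

where $B(s,x)=e^{-sx}P_\theta(\partial+u)e^{sx}$ is a polynomial in $x$.

*Step 1: $\lambda=0$.* Taking $s=0$ extends $\lambda$ to a meromorphic function, and (A.12) then holds for all $t$ and small $s$. For any $t_0\in\mathbb C$, $\varphi(\cdot,t_0)$ is the transform of the nonzero measure $e^{t_0g(x)}\Pr(X\in dx)$, so it does not vanish identically. (This observation is also used in [9].) Hence $\lambda$ has no pole at $t_0$, and is entire.

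By (A.12) at $s=0$, $\lambda$ is bounded on the real axis. It is also a ratio of bounded analytic functions in each of the half-planes $\operatorname{Re}t>0$ and $\operatorname{Re}t<0$. Kreĭn's theorem [17, Chapter 6] states that a nonzero entire function with the latter property has exponential type equal to the larger of the two numbers $\limsup_{x\to+\infty}x^{-1}\log|\lambda(\pm x)|$. So $\lambda$ has type zero. Being bounded on a line, it is constant by the Phragmén–Lindelöf principle. Thus $\lambda=\lambda(0)=0$.

*Step 2: conditional laws.* Let $m_z(s)=E(e^{sX}\mid Z=z)$ and $e_z=\kappa m_z$. Uniqueness of Laplace transforms in $t$, applied at a countable dense set of small real $s$, gives

$$P_\theta(\partial)e_z=ze_z$$

for almost every $z$. We discard the other values of $z$. Thus $e_z$ is an exponential polynomial. Unless $z$ is a critical value of $P_\theta$, we have $e_z=\sum_jw_je^{sx_j}$, where the $x_j$ are the complex roots of $P_\theta(x)=z$.

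Let $\mathcal Z$ be the set of $z$ for which the conditional law has finite support. It has positive probability. It contains no atom of $Z$, because $X$ has none, and so it is uncountable. Fix a noncritical $z_0\in\mathcal Z$, and let $\Gamma$ be the countable additive group generated by the exponents of $m_{z_0}$ and $e_{z_0}$. For each $d\ne0$, the equation $P_\theta(x+d)=P_\theta(x)$ has finitely many solutions. So there is a countable set $\mathcal N$ such that, for $z\notin\mathcal N$, the roots $x_j$ are simple and lie in distinct cosets of $\Gamma$.

Take $z\in\mathcal Z\setminus\mathcal N$ and an index $j$ with $w_j\ne0$. Let $m_{z,j}$ be the part of $m_z$ whose exponents lie in $x_j+\Gamma$. Comparing exponents in this coset in the identity $m_ze_{z_0}=e_zm_{z_0}$, and dividing by $m_{z_0}$, gives

$$\kappa(s)m_{z,j}(s)=w_je^{sx_j}. \tag{A.13}$$

Here $m_{z,j}$ is the transform of a finitely supported positive measure. Since $\kappa(0)=1$ and $\kappa'(0)=0$, it follows that $w_j>0$ and that $x_j$ is real. It also follows that $1/\kappa(s)=Ee^{sV}$ for a finitely supported, centered variable $V$.

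Consequently $m_z=e_z\,Ee^{sV}$ is an exponential polynomial for almost every $z$. It is annihilated by a nonzero polynomial in $\partial$, so the conditional law has finite support. Thus $\mathcal Z\setminus\mathcal N$ has probability one. By (A.13), almost every $e_z$ is the transform of a probability law on the real roots of $P_\theta(x)=z$.

Draw $\tilde X$ from that law given $Z=z$, and take $V$ independent of $(\tilde X,Z)$. Then $Z=P_\theta(\tilde X)$, and $(\tilde X+V,Z)$ has the distribution of $(X,Z)$. This is the excluded representation (11). ∎
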